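\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Characterization of Polynomials Whose High Negative Powers Are Completely Monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a real polynomial in $n$ variables that is positive on an open convex cone. We give a necessary and sufficient condition for $P^{-\beta}$ to be completely monotone for some $\beta>0$, and show that it is then completely monotone for all large $\beta$. Homogeneity is not assumed, so this also decides which matrices are kernels of permanental vectors of some index. For hyperbolic polynomials we prove that every $\beta\geq Cn$ works, where $C$ is an absolute constant. This is best possible up to the value of $C$.
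\end{abstract}

\section{Introduction}

This paper answers the following question about real polynomials in several variables.
\begin{center}
For which $P$ is some power $P^{-\beta}$, $\beta>0$, the Laplace transform of a positive measure?
\end{center}
When $P$ is positive on the orthant, the question can be put in terms of signs alone.
\begin{center}
For which $P$ is there a $\beta>0$ with $(-1)^k\partial_{i_1}\cdots\partial_{i_k}P^{-\beta}\geq 0$ on $(0,\infty)^n$ for all $i_1,\ldots,i_k$?
\end{center}
Functions with this sign pattern are called \emph{completely monotone}. On a general open convex cone one asks the same of all derivatives in directions from the cone. We show that the answer is given by two conditions on the size of $P$ at complex points.

Throughout, $P\in\R[x_1,\ldots,x_n]$ has degree $D\geq1$ and $\Omega$ is a connected component of $\{P>0\}$. We call $\beta>0$ \emph{admissible} if there is a positive measure $\mu$ on $\R^n$ with
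\begin{equation}\label{eq:laplace}
P(x)^{-\beta}=\int e^{-\ip{\eta}{x}}\,d\mu(\eta)
\end{equation}
for all $x\in\Omega$. If $\Omega$ contains an open convex cone, then $\beta$ is admissible exactly when $P^{-\beta}$ is completely monotone on that cone (Lemma~\ref{lem:cone}).

The problem goes back to Szeg\H{o} \cite{szego}, who used a representation of this kind to prove a positivity conjecture of Friedrichs and Lewy. Scott and Sokal \cite{scott-sokal} studied it systematically. They treated determinants and quadratic forms, showed that an admissible exponent can exist only if $P$ has no zeros in the tube $\Omega+i\R^n$, and raised the question of a converse. For homogeneous $P$ the absence of such zeros means that $P$ is hyperbolic in the sense of G{\aa}rding \cite{garding}. Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite{msuz} conjectured that every hyperbolic polynomial has an admissible exponent, and Kozhasov, Micha{\l}ek and Sturmfels \cite{kms} proved this for the elementary symmetric polynomials. The full conjecture was announced in 2026 by Wei \cite{wei}, with all $\beta\geq 4096n^2$ admissible. We quote that preprint from memory and do not use it. We claim no priority for the existence of admissible exponents in the hyperbolic case, or for working at the saddle point in the Hessian metric.

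For inhomogeneous $P$ the absence of zeros is not enough, and to our knowledge no criterion was known. This is the case that arises in probability. A \emph{permanental vector} with kernel $K\in\R^{n\times n}$ and index $\beta$ is a random vector in $[0,\infty)^n$ with Laplace transform $\det(I+\operatorname{diag}(x)K)^{-\beta}$. Vere-Jones \cite{vere-jones} expressed its existence through an infinite family of inequalities. Kogan and Marcus \cite{kogan-marcus} identified the kernels for $n=3$, and Eisenbaum \cite{eisenbaum} obtained partial results for larger $n$.

Our model is a theorem on positive powers in one variable, due to Michelen and Sahasrabudhe, which extends work of De Angelis \cite{deangelis}.

\begin{theorem}[\cite{ms}]
Let $f=a_0+\cdots+a_dz^d$ be a non-constant real polynomial with $a_0,a_d>0$ that is not a polynomial in $z^\ell$ for any $\ell\geq2$. Then $f^m$ has non-negative coefficients for all large $m$ if and only if $|f(z)|<f(|z|)$ for all $z\notin[0,\infty)$ and, in both $f(z)$ and $z^df(1/z)$, every exponent with a negative coefficient is a sum of exponents with positive coefficients.
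\end{theorem}

The first condition is called \emph{strong positivity} and the second the \emph{positive covering property}. A key step in \cite{ms} turns the second into a quantitative form of the first, which allows the saddle-point method to be run as the saddle approaches the boundary. We follow the same plan: we isolate the boundary condition, and convert it into the uniform estimate that the saddle-point method needs.

In our setting strong positivity reads $|P(x+iy)|>P(x)$ for $y\neq0$. To make it quantitative we need a scale for $y$. For $x\in\Omega$ and $y\in\R^n$, define the \emph{eigenvalues} $\la_j=\la_j(x,y)\in\C$ and the size $\|y\|_x$ by
\begin{equation}\label{eq:eigen}
P(x+ty)=P(x)\prod_{j=1}^D(1+\la_jt),\qquad \|y\|_x^2:=\sum_{j=1}^D|\la_j|^2 .
\end{equation}

\begin{definition}
We say that $P$ is \emph{uniformly strongly positive} if there is a $c\in(0,1]$ such that, for all $x\in\Omega$ and $y\in\R^n$,
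\begin{equation}\label{eq:usp}
|P(x+iy)|^2\geq\big(1+c\min\{1,\|y\|_x^2\}\big)P(x)^2 .
\end{equation}
\end{definition}

This condition allows $|P(x+iy)|$ to return to a bounded multiple of $P(x)$ at points $y$ that are very far away on the scale of $x$. Such returns do occur. The reciprocal of $x(x^2+1)$ is the Laplace transform of $1-\cos\eta$ on $(0,\infty)$, and as $x\to0$ there is a return at $y=1$. It produces the term $-\cos\eta$, which the main term is just able to cover. Now add a variable and consider
\begin{equation}\label{eq:example}
P=(x_1-x_2^2)(x_1^2+1).
\end{equation}
This polynomial is still uniformly strongly positive, but it has no admissible exponent (Example~\ref{ex}). Informally, the main term now spreads out in the new direction, the oscillating term does not, and the one no longer covers the other. On the Fourier side, the return has stretched into a long valley of $|P|$. Our replacement for the covering property forbids this.

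\begin{definition}
We say that $P$ has \emph{short valleys} if for every $A$ there is an $L$ such that, for all $x\in\Omega$ and $y,h\in\R^n$,
\[
\max_{0\leq t\leq1}|P(x+iy+ith)|\leq A\,P(x)\quad\Longrightarrow\quad\|h\|_x\leq L .
\]
\end{definition}

Our main theorem says that there are no other obstructions.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] Some $\beta>0$ is admissible.
\item[(ii)] Every sufficiently large real $\beta$ is admissible.
\item[(iii)] $P$ is uniformly strongly positive and has short valleys.
\end{enumerate}
\end{theorem}

Condition (iii) mentions neither $\beta$ nor derivatives of high order, and so it can be checked in finitely many steps.

\begin{corollary}\label{cor:decide}
Among the polynomials of degree at most $D$ that are positive on $(0,\infty)^n$, those with a completely monotone negative power form a semialgebraic set, and membership is decidable for rational coefficients. The same holds for the set of $n\times n$ matrices that are kernels of permanental vectors. Each such matrix is a kernel for every sufficiently large index.
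\end{corollary}

If $P$ is hyperbolic and $\Omega$ is its hyperbolicity cone, then all the eigenvalues are real \cite{garding}. In this case our proof gives a threshold that is linear in the dimension.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ with the following property. If $\la_j(x,y)$ is real for all $j$, $x\in\Omega$ and $y\in\R^n$, and in particular if $P$ is hyperbolic, then every $\beta\geq Cn$ is admissible.
\end{theorem}

The order cannot be improved. For $n\geq3$ the admissible exponents of $x_1^2-x_2^2-\cdots-x_n^2$ are exactly the numbers $\beta\geq(n-2)/2$; see \cite{scott-sokal}. We do not determine the best $C$, or the exact set of admissible exponents of a given polynomial.

The necessity of (iii) is proved in Lemma~\ref{lem:easy}. For sufficiency we write the density of $\mu$ as an integral over $x+i\R^n$, with $x$ at the saddle point, and split it in two. When $\beta$ is only a constant multiple of $n$, the integrand oscillates even for small $y$. In Section~\ref{sec:small} we show that its average over each small sphere is nevertheless positive, by running the heat flow on the rotation group. In Section~\ref{sec:large} we use the short valleys to bound the contribution of the remaining $y$, and finish the proofs.

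\section{Dealing with small $y$}\label{sec:small}

This section uses uniform strong positivity only. Put $\Phi=-\log P$ and, for fixed $x\in\Omega$, put $T_k(y)=\sum_j\la_j(x,y)^k$. Taking logarithms in \eqref{eq:eigen} gives
\begin{equation}\label{eq:taylor}
\Phi(x+ty)=\Phi(x)+\sum_{k\geq1}\frac{(-t)^k}{k}T_k(y)\qquad(t\in\C,\ |t|\,\|y\|_x<1).
\end{equation}
So $T_k$ is a real homogeneous polynomial of degree $k$, we have $T_1(y)=\ip{\nabla\log P(x)}{y}$, and $T_2$ is the Hessian of $\Phi$ at $x$. Since $P$ is real, we also have
\begin{equation}\label{eq:modulus}
|P(x+ity)|^2=P(x)^2\prod_j(1+\la_j^2t^2)\qquad(t\in\R).
\end{equation}

\begin{observation}\label{obs:convex}
Suppose that $P$ satisfies \eqref{eq:usp}. Then
\begin{equation}\label{eq:norms}
c\|y\|_x^2\leq T_2(y)\leq\|y\|_x^2,
\end{equation}
and $\Omega$ and $\Phi$ are convex. If $T_2(y)=0$ at some $x\in\Omega$, then $P$ is invariant under translation along $y$.
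\end{observation}

\begin{proof}
The upper bound is the triangle inequality. The lower bound follows by comparing \eqref{eq:usp} with \eqref{eq:modulus} as $t\to0$. Thus $\Phi$ is convex on every segment in $\Omega$, and $P\geq\min\{P(x),P(x')\}$ on any segment $[x,x']\subseteq\Omega$. The set of $x'$ with $[x,x']\subseteq\Omega$ is therefore closed in $\Omega$. It is also open, so $\Omega$ is convex.

Since $P=0$ on $\partial\Omega$, the sublevel sets of $\Phi$ are closed and convex. If $T_2(y)=0$, then every $\la_j$ vanishes and $\Phi$ is constant on $x+\R y$. A closed convex set containing this line contains the parallel line through each of its points. Hence $\Phi$ is bounded above, and so constant, on every such line.
\end{proof}

After a linear change of coordinates, we may delete the variables on which $P$ does not depend. This preserves our hypotheses, and an admissible exponent for the new polynomial is admissible for the old one. So we may assume that $P$ is \emph{reduced}, meaning that $|y|_x:=T_2(y)^{1/2}$ is a Euclidean norm for every $x\in\Omega$. We write $d_xy=(\det\nabla^2\Phi(x))^{1/2}\,dy$ for its volume element, and $\kappa_n$ for the volume of the Euclidean unit ball.

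By \eqref{eq:usp}, $P$ has no zeros in the convex tube $\Omega+i\R^n$. So $P^{-\beta}$ has a holomorphic branch there that is positive on $\Omega$. Define
\[
G_x(y):=P(x)^\beta P(x+iy)^{-\beta}e^{i\beta T_1(y)} .
\]
Note that $G_x(-y)=\overline{G_x(y)}$. The aim of this section is the following lower bound.

\begin{lemma}\label{lem:small}
Let $P$ be reduced and satisfy \eqref{eq:usp}. Let $\beta=bn$ with $b\geq(900/c)^3$, and put $r_1=\frac{\sqrt c}{30}\,b^{-1/3}$. Then for every $x\in\Omega$,
\[
\int_{|y|_x\leq r_1}G_x(y)\,d_xy\geq e^{-2n}b^{-n/2}\kappa_n .
\]
\end{lemma}

To see the difficulty, note that the Gaussian part of $G_x$ lives at radius $|y|_x\approx b^{-1/2}$. There the cubic term $\beta T_3(y)$ can have size $nb^{-1/2}$. So we cannot expect $\Re G_x$ to be pointwise positive unless $\beta$ is of order $n^3$. The next lemma shows that a phase of size $\eps n$ is harmless if it is holomorphic. Its proof is a complex version of the Bakry--\'Emery computation \cite{bakry-emery}. The device of propagating non-vanishing together with a bound on logarithmic derivatives is familiar from work on partition functions \cite{barvinok}.

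\begin{lemma}\label{lem:sphere}
Let $U$ be holomorphic on $\{w\in\C^n:|w|<4\}$ with $|U|\leq n/50$, and let $\sigma$ be the uniform probability measure on the unit sphere of $\R^n$. Then
\[
\Big|\int e^{U}\,d\sigma\Big|\geq e^{-n}.
\]
\end{lemma}

\begin{proof}
If $n\leq2$ then $\Re e^U\geq1/2$, so assume that $n\geq3$. Let $A_\alpha$, where $\alpha$ runs over pairs of coordinates, be the elementary antisymmetric matrices, each with one entry $1$ and one entry $-1$. Let $X_\alpha$ be the real vector field on $\C^n$ with flow $w\mapsto e^{sA_\alpha}w$. It maps holomorphic functions to holomorphic functions, and its flow preserves $|w|$.

We have $[X_\alpha,X_\gamma]=\sum_\delta c_{\alpha\gamma\delta}X_\delta$ with $c_{\alpha\gamma\delta}$ totally antisymmetric, and $\Delta:=\sum_\alpha X_\alpha^2$ commutes with every $X_\gamma$. Each bracket is $0$ or $\pm X_\delta$, and each $\delta$ arises from exactly $2(n-2)$ ordered pairs. Hence, for any complex numbers $J_\delta$,
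\begin{equation}\label{eq:structure}
\sum_{\alpha,\gamma}\Big|\sum_\delta c_{\alpha\gamma\delta}J_\delta\Big|^2=2(n-2)\sum_\delta|J_\delta|^2 .
\end{equation}

Let $k_t$ be the heat kernel measure of $\Delta$ on $SO(n)$, and put $F(t,w)=\int e^{U(gw)}\,dk_t(g)$. Then $F$ is smooth for $t\geq0$ and holomorphic in $w$, with $\partial_tF=\Delta F$ and $F(0,\cdot)=e^U$. For a real unit vector $w$ we have $F(t,w)\to\int e^U\,d\sigma$ as $t\to\infty$. Wherever $F\neq0$, define
\[
J_\alpha=\frac{X_\alpha F}{F},\qquad E=\sum_\alpha|J_\alpha|^2,\qquad Y=2\sum_\alpha J_\alpha A_\alpha w .
\]
We regard $Y$ as a real vector field on $\C^n$. On holomorphic functions it acts as $2\sum_\alpha J_\alpha X_\alpha$, and $|Y|\leq2\sqrt{2E}\,|w|$.

\begin{claim}\label{claim:bochner}
Wherever $F\neq0$, we have $(\partial_t-\Delta-Y)E\leq-(n-2)E$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:bochner}]
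A local branch $v=\log F$ satisfies $X_\alpha v=J_\alpha$ and
\begin{equation}\label{eq:hj}
\partial_tv=\Delta v+\sum_\alpha J_\alpha^2 .
\end{equation}
Applying $X_\gamma$ gives $\partial_tJ_\gamma=\Delta J_\gamma+2\sum_\alpha J_\alpha X_\gamma J_\alpha$. Now
\[
X_\gamma J_\alpha-X_\alpha J_\gamma=\sum_\delta c_{\gamma\alpha\delta}J_\delta,
\]
and $\sum_{\alpha,\delta}c_{\gamma\alpha\delta}J_\alpha J_\delta=0$ by antisymmetry. So $(\partial_t-\Delta-Y)J_\gamma=0$. It follows that
\[
(\partial_t-\Delta-Y)E=-2\sum_{\alpha,\gamma}|X_\alpha J_\gamma|^2\leq-\frac12\sum_{\alpha,\gamma}|X_\alpha J_\gamma-X_\gamma J_\alpha|^2=-(n-2)E,
\]
by \eqref{eq:structure}.
\end{proof}

We use this in a ball that shrinks with time. Put
\[
K(t)=\frac n{40}e^{-nt/8},\qquad R(t)=2\exp\Big(-3\int_0^tK\Big).
\]
Then $R(t)\geq2e^{-3/5}>1$ for all $t$, and $\int_0^\infty K^2=n/400$.

\begin{claim}\label{claim:max}
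For all $t\geq0$ and $|w|\leq R(t)$, we have $|F|\geq e^{-n}$ and $E<K(t)^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:max}]
On $|w|\leq2$, Cauchy's estimate gives $|\nabla U|\leq n/100$. So at time $0$, Lagrange's identity gives $\sqrt E\leq|w|\,|\nabla U|\leq n/50<K(0)$. Let $T>0$ be the supremum of the times up to which $F\neq0$ and $E<K^2$ hold throughout $|w|\leq R(t)$.

For $t<T$, \eqref{eq:hj} gives $(\partial_t-\Delta)\log|F|\geq-K^2$. The $SO(n)$-orbit of a point with $|w|\leq R(t)$ is compact and lies in the ball at all earlier times. The minimum principle on this orbit yields
\begin{equation}\label{eq:lower}
\log|F(t,w)|\geq-\frac n{50}-\frac n{400}\geq-n .
\end{equation}
So it is enough to show that $T=\infty$.

Suppose that $T$ is finite. By continuity, \eqref{eq:lower} and $E\leq K^2$ hold at time $T$. By the maximality of $T$, there is a $w_0$ with $|w_0|\leq R(T)$ and $E(T,w_0)=K(T)^2$. Rotations preserve the ball, so $\Delta E\leq0$ at $(T,w_0)$. For small $s>0$, the point $w_s=w_0+sY(T,w_0)$ satisfies
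\[
|w_s|\leq R(T)\big(1+3K(T)s\big)\leq R(T-s),
\]
and so $E(T-s,w_s)\leq K(T-s)^2$. Equality holds at $s=0$, and differentiating there gives $(\partial_t-Y)E\geq-\frac n4K(T)^2$. Hence $(\partial_t-\Delta-Y)E\geq-\frac n4E$ at $(T,w_0)$. As $n/4<n-2$ and $E>0$ there, this contradicts Claim~\ref{claim:bochner}.
\end{proof}

The lemma follows from Claim~\ref{claim:max} by taking a real unit vector $w$ and letting $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Choose coordinates in which $|\cdot|_x$ is the standard norm $|\cdot|$. For real $y$ and $k\geq2$, \eqref{eq:norms} gives $|T_k(y)|\leq\|y\|_x^k\leq(|y|/\sqrt c)^k$. If $\zeta=y+iy'$, then $2^{-k}T_k(\zeta)$ is a Fourier coefficient of $\theta\mapsto T_k(y\cos\theta+y'\sin\theta)$. Therefore
\[
|T_k(\zeta)|\leq(2|\zeta|/\sqrt c)^k\qquad(\zeta\in\C^n).
\]
Fix $r\leq r_1$ and define
\[
U(w)=\beta\sum_{k\geq3}\frac{(-i)^k}{k}T_k(rw).
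\]
Since $8r/\sqrt c\leq\frac8{30}b^{-1/3}<\frac12$, the series converges on $|w|<4$, and there $|U|\leq\beta(8r/\sqrt c)^3\leq n/50$. For real unit vectors $w$, \eqref{eq:taylor} gives $G_x(rw)=e^{-\beta r^2/2}e^{U(w)}$.

For $s\in[0,1]$ the integral $\int e^{sU}d\sigma$ is real, because $U(-w)=\overline{U(w)}$ for real $w$. It is continuous in $s$ and equals $1$ at $s=0$. By Lemma~\ref{lem:sphere} its modulus is never below $e^{-n}$. Thus
\[
\int G_x(rw)\,d\sigma(w)\geq e^{-\beta r^2/2-n}>0\qquad(r\leq r_1).
\]
The assumption on $b$ gives $b^{-1/2}\leq r_1$. Integrating in polar coordinates and keeping only the radii $r\leq b^{-1/2}$ proves the lemma.
\end{proof}

\section{Dealing with large $y$ and the proofs of Theorems~\ref{thm:main} and~\ref{thm:linear}}\label{sec:large}

We next show that the short valleys control the rest of the integral, uniformly as $x$ approaches $\partial\Omega$ or infinity.

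\begin{lemma}\label{lem:tail}
Let $P$ be reduced and uniformly strongly positive, with short valleys. Then there are $\gamma,B\geq1$ such that
\begin{equation}\label{eq:tail}
\int_{\R^n}\Big(\frac{P(x)}{|P(x+iy)|}\Big)^{\gamma n}d_xy\leq B^n\kappa_n\qquad\text{for all }x\in\Omega.
\end{equation}
\end{lemma}

Both theorems will then come from the following saddle-point estimate.

\begin{lemma}\label{lem:saddle}
For all $c,\gamma,B$ there is a $b_0$, independent of $n$ and $D$, with the following property. If $P$ is reduced and satisfies \eqref{eq:usp} and \eqref{eq:tail}, then every $\beta\geq b_0n$ is admissible.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $x$ and choose coordinates in which $|\cdot|_x$ is the standard norm. Put
\[
f(y)=\frac{P(x+iy)}{P(x)},\qquad S(A)=\{y\in\R^n:|f(y)|\leq A\}\quad(A\geq1).
\]
Let $V(y)\in\R^M$ list the real and imaginary parts of all partial derivatives of $f$ at $y$, of orders $0$ to $D$. We bound the volume of $S(A)$ by showing that $V$ maps it into a ball and does not contract it too much. The constants $N,C_1,C_2,C_3$ below do not depend on $x$ or $A$.

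\begin{claim}\label{claim:bounded}
If $y\in S(A)$, then $|V(y)|\leq C_1A$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:bounded}]
Let $|h|\leq\sqrt c/2$, so that $\|h\|_x\leq1/2$. By \eqref{eq:eigen}, $x+sh\in\Omega$ for real $|s|<2$. Since $P$ has no zeros in the tube, the polynomial $t\mapsto P(x+iy+th)$ has no zeros with $|t|<2$. Factoring it and putting $t=i$ gives $|f(y+h)|\leq(3/2)^D|f(y)|$. The claim follows because all norms on the polynomials of degree at most $D$ are equivalent.
\end{proof}

\begin{claim}\label{claim:expand}
If $y\in S(A)$ and $|h|=1$, then $|\partial_hV(y)|\geq A^{-N}/C_2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:expand}]
Let $L(A)$ be the supremum, over all $x\in\Omega$, of the $|\cdot|_x$-lengths of the segments contained in $S(A)$. It is finite because $P$ has short valleys. It is non-decreasing, and semialgebraic by the Tarski--Seidenberg theorem. A semialgebraic function of one variable grows at most polynomially \cite[\S2.6]{bcr}, so $L(A)\leq C'A^{N'}$ for some $C',N'$ and all $A\geq1$.

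Put $T=1+L(3A)$. Suppose that $|\partial_h^kf(y)|\leq T^{-D}$ for all $1\leq k\leq D$. Then Taylor's formula gives $|f(y+th)|\leq A+2\leq3A$ for $0\leq t\leq T$, contrary to the definition of $L(3A)$. So some $|\partial_h^kf(y)|$ exceeds $T^{-D}$. This derivative is a linear combination, with bounded coefficients, of the entries of $\partial_hV(y)$.
\end{proof}

By Claim~\ref{claim:expand} and the Cauchy--Binet formula, at each point of $S(A)$ some $n\times n$ minor of the derivative of $V$ has modulus at least $\binom Mn^{-1/2}(C_2A^N)^{-n}$. Each minor is the Jacobian of a polynomial map $V_I\colon\R^n\to\R^n$ of degree at most $D$. By B\'ezout's theorem, a point has at most $D^n$ preimages under $V_I$ at which the Jacobian is non-zero. So Claim~\ref{claim:bounded} and the change of variables formula give
\[
\int_{S(A)}|\operatorname{Jac}V_I|\,dy\leq D^n(2C_1A)^n .
\]
Summing over the minors shows that $S(A)$ has volume at most $C_3A^{(N+1)n}$. Since $|f|\geq1$ everywhere, a dyadic decomposition now gives \eqref{eq:tail} with $\gamma=N+2$.
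\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:saddle}]
Let $\beta=bn$ with $b\geq\max\{\gamma,(900/c)^3\}$. For $\eta\in\R^n$ and $x\in\Omega$, define
\begin{equation}\label{eq:rho}
\rho(\eta)=\frac1{(2\pi)^n}\int_{\R^n}e^{\ip{\eta}{x+iy}}P(x+iy)^{-\beta}\,dy,
\qquad g_\eta(x)=\ip{\eta}{x}+\beta\Phi(x),
\end{equation}
where the pairing is extended bilinearly. By \eqref{eq:usp} and \eqref{eq:tail}, the integral converges absolutely, and both $|\rho(\eta)|$ and the corresponding integral of the modulus are at most
\begin{equation}\label{eq:rhobound}
B^n\kappa_n\,e^{g_\eta(x)}\big(\det\nabla^2\Phi(x)\big)^{-1/2}.
\end{equation}
This bound is locally uniform in $x$. If we let $x$ range over the tube, then Cauchy's formula and Fubini's theorem show that the integral is holomorphic in $x$. It depends only on $\Re x$, so it is constant. Thus $\rho$ does not depend on $x$, and it is real and continuous.

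Applying \eqref{eq:rhobound} at points near $x$ shows that $\rho(\eta)e^{-\ip\eta x}$ decays exponentially in $\eta$. Fourier inversion therefore gives \eqref{eq:laplace} with $d\mu=\rho\,d\eta$. It remains to prove that $\rho\geq0$, which we do in two claims.

\begin{claim}\label{claim:inside}
If $b\geq b_0(c,\gamma,B)$ and $g_\eta$ attains its infimum on $\Omega$, then $\rho(\eta)>0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:inside}]
Take the minimizer as $x$ in \eqref{eq:rho}. Then $\eta=\beta\nabla\log P(x)$, and $\rho(\eta)$ is a positive multiple of $I_1+I_2$, where
\[
I_1=\int_{|y|_x\leq r_1}G_x(y)\,d_xy,\qquad I_2=\int_{|y|_x>r_1}G_x(y)\,d_xy
\]
and $r_1$ is as in Lemma~\ref{lem:small}. That lemma gives $I_1\geq e^{-2n}b^{-n/2}\kappa_n$. In $I_2$ we have $\|y\|_x>r_1$, and $r_1<1$. So \eqref{eq:usp} and \eqref{eq:tail} give
\[
|I_2|\leq(1+cr_1^2)^{-(b-\gamma)n/2}B^n\kappa_n .
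\]
Hence $I_1>|I_2|$ as soon as
\[
(b-\gamma)\log\Big(1+\frac{c^2}{900}\,b^{-2/3}\Big)>4+\log b+2\log B .
\]
This inequality does not involve $n$ or $D$. Its left side grows like $b^{1/3}$, so it holds for all large $b$.
\end{proof}

\begin{claim}\label{claim:outside}
If $g_\eta$ does not attain its infimum on $\Omega$, then $\rho(\eta)=0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:outside}]
Fix $x\in\Omega$. The set $\{x'\in\Omega:g_\eta(x')\leq g_\eta(x)\}$ is closed and convex, and it cannot be compact. So it contains a ray $\{x+tv:t\geq0\}$ with $v\neq0$. For $\eps>0$ we then have
\[
g_{\eta-\eps v}(x+tv)\leq g_{\eta-\eps v}(x)-\eps t|v|^2 .
\]
On the other hand, $\det\nabla^2\Phi(x+tv)$ is a positive rational function of $t$, so its reciprocal grows at most polynomially. Applying \eqref{eq:rhobound} at $x+tv$ and letting $t\to\infty$ gives $\rho(\eta-\eps v)=0$. Now let $\eps\to0$.
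\end{proof}

Claims~\ref{claim:inside} and~\ref{claim:outside} show that $\rho\geq0$, which proves Lemma~\ref{lem:saddle}.
\end{proof}

We turn to necessity. The following standard lemma connects admissibility with complete monotonicity. It rests on the Bernstein--Hausdorff--Widder--Choquet theorem (see \cite[\S2]{scott-sokal}): a function on an open convex cone is completely monotone if and only if it is the Laplace transform of a positive measure supported on the dual cone.

\begin{lemma}\label{lem:cone}
If \eqref{eq:laplace} holds on a non-empty open subset of $\Omega$, then it holds on all of $\Omega$. If $\Gamma\subseteq\Omega$ is an open convex cone, then $\beta$ is admissible if and only if $P^{-\beta}$ is completely monotone on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda(x)$ be the integral in \eqref{eq:laplace}, and let $W$ be the interior of the convex set on which it is finite. The function $\Lambda$ is positive and analytic on $W$, so $P=\Lambda^{-1/\beta}$ there and $W\subseteq\Omega$.

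Suppose that $x_0\in\Omega\cap\partial W$. Choose $r>0$ so that $P^{-\beta}$ is holomorphic on the complex ball of radius $2r$ about $x_0$, and choose $x\in W$ within distance $r$ of $x_0$. For every real unit vector $y$, the Taylor series of $\Lambda(x+ty)$ converges for $|t|<r$. By monotone convergence, its even part equals $\int\cosh(t\ip\eta y)e^{-\ip\eta x}d\mu$ for real $t$. So $\Lambda$ is finite on the ball of radius $r$ about $x$, and $x_0\in W$. This contradiction shows that $W=\Omega$.

It follows that complete monotonicity on $\Gamma$ implies admissibility. Conversely, suppose that \eqref{eq:laplace} holds and let $x,v\in\Gamma$. The polynomial $P(x+tv)$ is positive, and hence bounded away from zero, on $t\geq0$. So $\Lambda(x+tv)$ is bounded, which forces $\ip\eta v\geq0$ on the support of $\mu$.
\end{proof}

\begin{lemma}\label{lem:easy}
If some $\beta>0$ is admissible, then $P$ is uniformly strongly positive and has short valleys.
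\end{lemma}

\begin{proof}
Fix $x\in\Omega$. Let $\varphi$ be the characteristic function of the probability measure $P(x)^\beta e^{-\ip\eta x}d\mu(\eta)$, and put $\psi=|\varphi|^2$. Then $\psi$ is the characteristic function of a symmetric law $\nu$, and it is real analytic. For $y$ near $0$,
\begin{equation}\label{eq:psi}
\psi(y)\,|P(x+iy)|^{2\beta}=P(x)^{2\beta}.
\end{equation}
This identity continues analytically along each ray from the origin for as long as $P(x+iy)\neq0$. Since $\psi\leq1$, it also shows that no zero is ever reached. So \eqref{eq:psi} holds for all $y$.

For integers $j$ we have $1-\cos j\theta\leq j^2(1-\cos\theta)$, and hence
\begin{equation}\label{eq:doubling}
1-\psi(jy)\leq j^2(1-\psi(y)).
\end{equation}
Suppose that $\psi(y)\geq1-\eps$, where $\eps<D^{-2}$. By \eqref{eq:modulus}, \eqref{eq:psi} and \eqref{eq:doubling}, the polynomial $u\mapsto\prod_k(1+\la_k^2u)$ takes values between $1$ and $(1-D^2\eps)^{-1/\beta}$ at the $D+1$ points $u=0,1,4,\ldots,D^2$. By interpolation, its non-constant coefficients tend to $0$ with $\eps$, and hence so do the $\la_k$. Thus there is an $\eps=\eps(D,\beta)>0$ such that $\psi(y)\leq1-\eps$ whenever $\|y\|_x\geq1$.

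If $0<\|y\|_x<1$, then \eqref{eq:doubling} with $j=\lceil1/\|y\|_x\rceil$ gives $\psi(y)\leq1-\eps\|y\|_x^2/4$. In view of \eqref{eq:psi}, these two bounds give \eqref{eq:usp} with $c=\min\{1,\eps/(4\beta)\}$.

Now suppose that $|P(x+iy+ith)|\leq AP(x)$ for $0\leq t\leq1$. By \eqref{eq:psi} and the Cauchy--Schwarz inequality,
\[
A^{-4\beta}\leq\Big(\int_0^1\psi(y+th)\,dt\Big)^2\leq\int\Big|\int_0^1e^{it\ip\eta h}dt\Big|^2d\nu(\eta)\leq2\int_0^1\psi(th)\,dt .
\]
The last integrand is $|q(it)|^{-2\beta}\leq1$, where $q(t)=P(x+th)/P(x)$. If $\|h\|_x\to\infty$ along some sequence of pairs $(x,h)$, then the largest coefficient of $q$ tends to infinity in modulus. After dividing by it, a subsequence converges to a non-zero polynomial. So $|q(it)|\to\infty$ for almost every $t$ along that subsequence, and the right side tends to $0$. This is impossible for fixed $A$, so $P$ has short valleys.
\end{proof}

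All that remains is to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{lem:easy}. Assume (iii). By Observation~\ref{obs:convex} we may take $P$ to be reduced. Then Lemmas~\ref{lem:tail} and~\ref{lem:saddle} give (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
When the eigenvalues are real, \eqref{eq:modulus} gives
\[
|P(x+iy)|^2\geq(1+\|y\|_x^2)P(x)^2,
\]
and $\|y\|_x^2=T_2(y)$. So \eqref{eq:usp} holds with $c=1$. We may assume that $P$ is reduced, since reduction does not increase $n$. Then \eqref{eq:tail} holds with $\gamma=B=2$, because
\[
\int_{\R^n}(1+|y|^2)^{-n}dy\leq n\kappa_n\Big(\int_0^1r^{n-1}dr+\int_1^\infty r^{-n-1}dr\Big)=2\kappa_n .
\]
Lemma~\ref{lem:saddle} now gives the result, with $C=b_0(1,2,2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
Constant polynomials are trivial. Otherwise let $\Omega$ be the component containing the orthant, and let $\Omega'$ be the open set of points $x$ such that $P>0$ on the segment from $(1,\ldots,1)$ to $x$. If (iii) holds, then $\Omega$ is convex and $\Omega'=\Omega$. In general, $\Omega'=\Omega$ if and only if $P$ vanishes on $\partial\Omega'$. So (iii) is equivalent to the statement that $P$ vanishes on $\partial\Omega'$ and that both conditions hold with $\Omega'$ in place of $\Omega$. This is a first-order formula over the reals in the coefficients of $P$, and the Tarski--Seidenberg theorem \cite{bcr} applies.

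For kernels, take $P=\det(I+\operatorname{diag}(x)K)$. A permanental vector of index $\beta$ exists exactly when $P>0$ on $[0,\infty)^n$ and $P^{-\beta}$ is completely monotone; the representing measure has mass $P(0)^{-\beta}=1$. The remaining assertions follow from Lemma~\ref{lem:cone} and Theorem~\ref{thm:main}.
\end{proof}

Finally, we check that the second condition in (iii) cannot be dropped.

\begin{example}\label{ex}
Let $P$ be as in \eqref{eq:example}, with $\Omega=\{x_1>x_2^2\}$. Take $x=(\delta,0)$ with $0<\delta\leq1$, $y=(1,0)$ and $h=(0,1)$. Then $|P(x+iy+ith)|\leq5\delta\leq5P(x)$ for $0\leq t\leq1$, while $\|h\|_x^2=2/\delta$. So $P$ does not have short valleys, and no exponent is admissible.

To see that $P$ is uniformly strongly positive, put $z=x+iy$, $u=x_1-x_2^2$ and $v=y_1^2/x_1^2$, and write
\[
\frac{|P(z)|^2}{P(x)^2}=pq,\qquad p=\frac{|z_1-z_2^2|^2}{u^2},\qquad q=\frac{|z_1^2+1|^2}{(x_1^2+1)^2}.
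\]
The first factor of $P$ has real eigenvalues, and the second contributes at most $2v$ to $\|y\|_x^2$. Hence $p\geq1+\|y\|_x^2-2v$. Expanding $q$ shows that $q\geq1-2v$. By the Cauchy--Schwarz inequality we also have
\[
p\geq1+\frac{2uy_2^2+(y_1-2x_2y_2)^2}{u^2}\geq1+\frac{y_1^2}{u(u+2x_2^2)}\geq1+v .
\]
Lemma~\ref{lem:easy}, applied to $x_1(x_1^2+1)$ with $\beta=1$, gives $(1+v)q\geq1+c_1\min\{1,v\}$ for some $c_1>0$. Let $m=\min\{1,\|y\|_x^2\}$. If $v\geq m/10$, then $pq\geq1+c_1m/10$. Otherwise $pq\geq(1+4m/5)(1-m/5)\geq1+2m/5$. In both cases \eqref{eq:usp} holds.
\end{example}

\begin{thebibliography}{99}

\bibitem{bakry-emery}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.\ 1123, pages 177--206. Springer, 1985.

\bibitem{barvinok}
A.~Barvinok.
\emph{Combinatorics and Complexity of Partition Functions}.
Springer, 2016.

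\bibitem{bcr}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{deangelis}
V.~De~Angelis.
Asymptotic expansions and positivity of coefficients for large powers of analytic functions.
\emph{Int. J. Math. Math. Sci.}, (16):1003--1025, 2003.

\bibitem{eisenbaum}
N.~Eisenbaum.
Permanental vectors with nonsymmetric kernels.
\emph{Ann. Probab.}, 45:210--224, 2017.

\bibitem{garding}
L.~G{\aa}rding.
An inequality for hyperbolic polynomials.
\emph{J. Math. Mech.}, 8:957--965, 1959.

\bibitem{kogan-marcus}
H.~Kogan and M.~B. Marcus.
Permanental vectors.
\emph{Stochastic Process. Appl.}, 122:1226--1247, 2012.

\bibitem{kms}
K.~Kozhasov, M.~Micha{\l}ek, and B.~Sturmfels.
Positivity certificates via integral representations.
In \emph{Facets of Algebraic Geometry}, vol.~II. Cambridge University Press, 2022.

\bibitem{msuz}
M.~Micha{\l}ek, B.~Sturmfels, C.~Uhler, and P.~Zwiernik.
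Exponential varieties.
\emph{Proc. Lond. Math. Soc.}, 112:27--56, 2016.

\bibitem{ms}
M.~Michelen and J.~Sahasrabudhe.
A characterization of polynomials whose high powers have non-negative coefficients.
\emph{Discrete Anal.}, Paper No.~20, 2020.

\bibitem{scott-sokal}
A.~D. Scott and A.~D. Sokal.
Complete monotonicity for inverse powers of some combinatorially defined polynomials.
\emph{Acta Math.}, 213(2):323--392, 2014.

\bibitem{szego}
G.~Szeg\H{o}.
\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten.
\emph{Math. Z.}, 37:674--688, 1933.

\bibitem{vere-jones}
D.~Vere-Jones.
Alpha-permanents and their applications to multivariate gamma, negative binomial and ordinary binomial distributions.
\emph{New Zealand J. Math.}, 26:125--149, 1997.

\bibitem{wei}
D.~Wei.
Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity.
Preprint, 2026 (cited from memory).

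\end{thebibliography}

\end{document}
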